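\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\sign}{\mathop{\rm sign}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\N}{\mathbb{N}}\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}\newcommand{\W}{\mathbf{W}}\newcommand{\E}{\mathcal{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{A criterion in Nikol'skii's theorem and exact errors of convolution
operators on Weyl--Nagy classes of arbitrary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.} A necessary and sufficient condition on the kernel is
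found for the conclusion of Nikol'skii's theorem on convolution classes. It is
strictly weaker than Zastavnyi's condition $B_n^*$. Zastavnyi's formulas for
the error of the operators with multipliers $h(|k|^\alpha\delta)$ on the classes
$\W^{r,\beta}_{p,n}$, $p=1,\infty$, are extended from integer $\beta$ to all real
$\beta$. Here $n\in\N$ is arbitrary, $h$ is completely monotone, $0<\alpha\le1$
and $r\ge\alpha+1$. For no $\alpha$ and $n$ can the bound $\alpha+1$ be lowered.
Generalized Abel--Poisson means are a particular case. Exact values for all real
$\beta$ are also obtained for biharmonic Poisson operators and, when $n=1$, for
Riesz means.

\smallskip\noindent
Keywords: Nikol'skii's theorem, Weyl--Nagy classes, Abel--Poisson means,
completely monotone function, positive definite function.

\section{Introduction}

Let $L_p$ be the space of real $2\pi$-periodic functions with the usual norm
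$\|\cdot\|_p$ on $(-\pi,\pi)$. Throughout, $p=1$ or $p=\infty$. Write $\T_n$ for
the real trigonometric polynomials of degree less than $n$, and
$E_n(f)_p=\inf_{T\in\T_n}\|f-T\|_p$. Let $H_p^0$ be the unit ball of $L_p$ and
$H_p^n=\{\varphi\in H_p^0:\varphi\perp\T_n\}$, $n\in\N$. For $K\in L_1$ put
\[
\W_{p,n}(K)=\Big\{\frac1{2\pi}\int_{-\pi}^{\pi}\varphi(\cdot-t)K(t)\,dt:\
\varphi\in H_p^n\Big\},\qquad \E_n(K)=\frac1{2\pi}E_n(K)_1 .
\]
The duality formula $E_n(f)_p=\sup\{\int fg:g\in H^n_{p'}\}$ (see \cite{Korn})
and Fubini's theorem give, for every kernel,
\begin{equation}\label{dual}
\begin{gathered}
\sup_{\W_{\infty,n}(K)}\|f\|_\infty=\E_n(K),\qquad
\sup_{\W_{1,n}(K)}\|f\|_1=\sup_{\W_{\infty,0}(K)}E_n(f)_\infty,\\
\sup_{\W_{1,n}(K)}E_n(f)_1=\sup_{\W_{\infty,n}(K)}E_n(f)_\infty .
\end{gathered}
\end{equation}

\begin{definition}
A kernel $K$ satisfies Zastavnyi's condition $B_n^*$ if, for some $T^*\in\T_n$,
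$\varphi_*\in H^0_\infty$ and integer $n_*\ge n$, one has
$\varphi_*\cdot(K-T^*)=|K-T^*|$ and $\varphi_*(t+\pi/n_*)=-\varphi_*(t)$ a.e.
It satisfies Nikol'skii's condition $A_n^*$ if one can take
$\varphi_*=\sign(K-T^*)$.
\end{definition}

\begin{theorem}[\cite{Nik} for $A_n^*$, \cite{Z} for $B_n^*$]\label{thZ}
Condition $B_n^*$ implies
\begin{equation}\label{Nik}
\sup_{\W_{p,l}(K)}E_n(f)_p=\sup_{\W_{p,n}(K)}\|f\|_p=\E_n(K),
\qquad p=1,\infty,\quad l=0,\dots,n .
\end{equation}
\end{theorem}

\begin{definition}
A kernel $K\in L_1$ satisfies condition $C_n^*$ if there are $T^*\in\T_n$,
$\varphi_*\in H_\infty^n$ and points $x_1<\dots<x_{2n}<x_1+2\pi$ such that a.e.
\begin{equation}\label{C}
(-1)^j\varphi_*(t-x_j)(K(t)-T^*(t))=|K(t)-T^*(t)|,\qquad j=1,\dots,2n .
\end{equation}
\end{definition}

The choice $x_j=j\pi/n_*$ shows that $B_n^*$ implies $C_n^*$. In
\S\,\ref{sCrit} we prove that $C_n^*$ is equivalent to \eqref{Nik} and does not
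imply $B_n^*$. In \S\,\ref{sPhase} we give a class of kernels of arbitrary
phase for which \eqref{Nik} holds for every $n$, with an explicit value. This
result, Theorem~\ref{thK}, is the central one of the paper.

In \S\,\ref{sOp} it is applied to the Weyl--Nagy classes
$\W^{r,\beta}_{p,n}=\W_{p,n}(\psi_{r,\beta})$, where
$\psi_{r,\beta}(t)=2\sum_{k\ge1}k^{-r}\cos(kt-\beta\pi/2)$, $r>0$, $\beta\in\R$.
For a convolution operator $G$ we compute
\[
E(\W^{r,\beta}_{p,n};G)_p=\sup\{\|f-G(f)\|_p:f\in\W^{r,\beta}_{p,n}\}.
\]
All the formulas for this quantity in \cite{Z} and in its sequel \cite{ZS}
require $\beta\in\Z$, which makes the kernel even or odd. We admit every real
$\beta$ and determine the smoothness needed for this. Auxiliary statements are
collected in \S\,\ref{sAux}. The theorems of \S\,\ref{sPhase} and \S\,\ref{sOp}
are proved in \S\,\ref{sPf}.

\section{Best approximation on convolution classes}
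\subsection{Nikol'skii's theorem and condition $C_n^*$}\label{sCrit}

\begin{theorem}\label{thC}
Let $K\in L_1$ and $n\in\N$.\\
{\bf 1.} Equalities \eqref{Nik} hold if and only if $K$ satisfies $C_n^*$. In
that case $E_n(K)_1=\|K-T^*\|_1$.\\
{\bf 2.} Suppose that $K\ne T^*$ a.e.\ for some best $L_1$-approximant
$T^*\in\T_n$. Then the single equality $\sup_{\W_{1,n}(K)}\|f\|_1=\E_n(K)$
implies $A_n^*$.
\end{theorem}

\begin{proof}
Sufficiency is obtained by Nikol'skii's alternation argument. Assume $C_n^*$.
For every $T\in\T_n$,
\[
\|K-T^*\|_1=\int_{-\pi}^\pi\varphi_*(t-x_2)(K-T)(t)\,dt\le\|K-T\|_1,
\]
so $T^*$ is a best approximant. The continuous function
\begin{equation}\label{fstar}
f_*(x)=\frac1{2\pi}\int_{-\pi}^\pi\varphi_*(t-x)K(t)\,dt
\end{equation}
belongs to $\W_{\infty,n}(K)$, and $f_*(x_j)=(-1)^j\E_n(K)$. Hence
$E_n(f_*)_\infty\ge\E_n(K)$. Each supremum in \eqref{Nik} lies between
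$\sup_{\W_{p,n}(K)}E_n(f)_p$ and $\E_n(K)$. The last equality in \eqref{dual}
now gives \eqref{Nik}.

Conversely, suppose that $\sup_{\W_{\infty,l}(K)}E_n(f)_\infty=\E_n(K)$ for some
$l$, and let $T^*$ be any best approximant. The set $\W_{\infty,l}(K)$ is bounded
and equicontinuous. It is closed in $C$ because $H^l_\infty$ is weak* compact.
So the supremum is attained at a function \eqref{fstar} with
$\varphi_*\in H_\infty^l$. Replacing $K$ by $K-T^*$ in \eqref{fstar}, we get
$f_0\in f_*+\T_n$ with $\|f_0\|_\infty\le\E_n(K)=E_n(f_0)_\infty$. By Chebyshev's
theorem, $f_0(x_j)=(-1)^j\E_n(K)$ at some points $x_1<\dots<x_{2n}<x_1+2\pi$.
Since $|\varphi_*|\le1$, this forces \eqref{C}. For $l=n$ we obtain $C_n^*$.

In part 2 the same argument applies with $l=0$, by \eqref{dual}. Put
$\sigma=\sign(K-T^*)$ and $x_{2n+1}=x_1+2\pi$. Then \eqref{C} says that
$\varphi_*(t)=(-1)^j\sigma(t+x_j)$ a.e. Thus $\sigma(t+d)=-\sigma(t)$ a.e.\ for
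$d=\min_j(x_{j+1}-x_j)\le\pi/n$. The periods of $\sigma\in L_1$ form a closed
group which contains $2\pi$ and $2d$ but not $d$. It therefore equals
$(2\pi/n_*)\Z$, and $d$ is an odd multiple of $\pi/n_*$. Hence $n_*\ge n$ and
$\sigma(t+\pi/n_*)=-\sigma(t)$ a.e.
\end{proof}

\begin{example}
For each $n$ there is a $C^\infty$ kernel which satisfies $C_n^*$ but not $B_n^*$.

Let $Z=\{0,\pi,\pi/2,\pi/4,\dots\}+2\pi\Z$. This set is closed and countable, so
we can choose $x_1<\dots<x_{2n}<x_1+2\pi$ with the sets $Z-x_j$ pairwise
disjoint. Let $S$ be the open $\varepsilon$-neighbourhood of $Z$. For small
$\varepsilon$ the sets $S-x_j$ are still disjoint, and their measure on a period
tends to $0$ with $\varepsilon$. Put $\varphi_*=(-1)^j$ on $S-x_j$ and
$\varphi_*=T\in\T_n$ elsewhere. The requirement $\varphi_*\perp\T_n$ is a linear
system for $T$. As $\varepsilon\to0$, its matrix tends to the Gram matrix of the
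trigonometric basis and its right side tends to $0$. So
$\varphi_*\in H^n_\infty$ for small $\varepsilon$. Any periodic $K\in C^\infty$
which is positive on $S$ and zero elsewhere satisfies $C_n^*$ with $T^*=0$.

Suppose that $K$ satisfies $B_n^*$ with a function $\varphi$ and $n_*=2^lm$, $m$
odd. Then $\int K\varphi=E_n(K)_1=\int K$, so $\varphi=1$ a.e.\ on $S$. But
$\varphi(t+2^{-l}\pi)=-\varphi(t)$, while both $t$ and $t+2^{-l}\pi$ lie in $S$
for $|t|<\varepsilon$. This is a contradiction.
\end{example}

For earlier comparisons of the upper bounds in $L_1$ and in $C$, see
Nikol'skii \cite{Nik} and Motornyi \cite{Mot}.

\subsection{Kernels of arbitrary phase}\label{sPhase}

Consider an integrable kernel
\begin{equation}\label{K}
K(t)\sim2\sum_{k=1}^\infty a_k\cos\Big(kt-\frac{\beta\pi}2\Big)
\end{equation}
and the function
\[
\Psi(\theta)=\frac1{2\pi}\int_{-\pi}^\pi K(t)\sign\sin(\theta-nt)\,dt
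=\frac4\pi\sum_{k=0}^\infty\frac{a_{(2k+1)n}}{2k+1}
\sin\Big((2k+1)\theta-\frac{\beta\pi}2\Big).
\]
Since $\sign\sin(\theta-nt)\perp\T_n$, we have $\Psi\le\E_n(K)$, and the equality
\begin{equation}\label{max}
\E_n(K)=\max_\theta\Psi(\theta)
\end{equation}
holds exactly when, for some $\theta$ and $T^*\in\T_n$,
\begin{equation}\label{sign}
\sin(\theta-nt)\,(K(t)-T^*(t))\ge0\quad\text{a.e.}
\end{equation}
In that case \eqref{sign} is true for every maximum point $\theta$ and every
best approximant $T^*$. In particular, \eqref{max} implies $B_n^*$ and
\eqref{Nik}. Note also that both sides of \eqref{max} are continuous in
$K\in L_1$.

\begin{theorem}\label{thK}
Let $w>0$ on $(0,\infty)$, and suppose that for some $\rho\ge0$
\begin{equation}\label{w}
s^{-\rho}w(s)\ \text{is nondecreasing},\qquad
s^{-\rho-2}w(s)\ \text{is nonincreasing}.
\end{equation}
Put $a_k=\int_0^\infty e^{-ks}w(s)\,ds$. Then the kernel \eqref{K} satisfies
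\eqref{max} and \eqref{Nik} for all $\beta\in\R$ and all $n\in\N$. If
$\beta\notin\Z$, the equation
\begin{equation}\label{root}
\sum_{k=0}^\infty a_{(2k+1)n}\cos\Big((2k+1)\theta-\frac{\beta\pi}2\Big)=0
\end{equation}
has a root in $(0,\pi)$, and $\E_n(K)=|\Psi(\theta)|$ for any such root.
\end{theorem}

\begin{remark}
For $\beta\in\Z$, equality \eqref{max} is Nagy's theorem \cite{Nagy}, which needs
only twice or three times monotone coefficients. For general $\beta$ it is known
for $a_k=k^{-r}$, $r>0$ (Dzyadyk, Stechkin, Sun Yongsheng; see \cite{Dz}), for
$a_k=q^k$ (Bushanskii, Shevaldin \cite{Sh}), and for $a_k=q^kk^{-r}$, $r\in\N$
(Serdyuk \cite{S99}). The papers \cite{Pok,S26} treat coefficients of geometric
decay, with a small ratio or for large $n$. A recent list of the known kernels is
given in \cite{S26}. The form of the answer, with equation \eqref{root}, comes
from these works.

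The coefficients in Theorem~\ref{thK} decay no faster than a power, and for each
$\rho$ they fill an infinite-dimensional convex cone. The choice $w(s)=s^{r-1}$
recovers the case $a_k=k^{-r}$, $r\ge1$, which is not used in the proof.
\end{remark}

\section{Approximation of $\W^{r,\beta}_{p,n}$ by operators of special form}
\label{sOp}

Let $G$ be convolution with an even function $g\in L_1$,
$g\sim\sum_{k\in\Z}\nu_{|k|}e^{ikt}$. When $f$ runs over $\W^{r,\beta}_{p,n}$,
the difference $f-G(f)$ runs over $\W_{p,n}(K)$, where $K$ is the kernel
\eqref{K} with $a_k=(1-\nu_k)k^{-r}$. So \eqref{max} for this kernel implies
\begin{equation}\label{F}
E(\W^{r,\beta}_{p,n};G)_p=\frac4{\pi n^r}\max_\theta\sum_{k=0}^\infty
\frac{1-\nu_{(2k+1)n}}{(2k+1)^{r+1}}\sin\Big((2k+1)\theta-\frac{\beta\pi}2\Big)
\end{equation}
for $p=1,\infty$. Conversely, \eqref{F} with $p=\infty$ implies \eqref{max}, by
\eqref{dual}.

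\subsection{The operators $G_{\alpha,\delta}$}

These have the multipliers $\nu_k=h(k^\alpha\delta)$, $\alpha,\delta>0$. Recall
that $h$ is completely monotone if $(-1)^jh^{(j)}\ge0$ on $(0,\infty)$ for all
$j\ge0$.

\begin{theorem}\label{thG}
Let $h$ be completely monotone, $h(+0)\le1$, $h(+\infty)=0$, and let
$0<\alpha\le1$, $\delta>0$, $r\ge\alpha+1$. Then \eqref{F} holds for
$G_{\alpha,\delta}$ with $p=1,\infty$, all $\beta\in\R$ and all $n\in\N$.
\end{theorem}

Here $g\in L_1$ automatically, since $\{\nu_k\}_{k\ge1}$ is convex and tends to
zero. For integer $\beta$ it is enough that $r\ge\alpha$ \cite{Z}. The next
theorem shows that arbitrary $\beta$ costs exactly one unit of smoothness.

\begin{theorem}\label{thS}
Let $0<\alpha\le1$, $\alpha<r<\alpha+1$ and $n\in\N$. There are $\beta\in\R$,
$c>0$ and $\varepsilon\in(0,1)$ such that, for
\begin{equation}\label{h}
h(x)=(1-\varepsilon)e^{-c\varepsilon x}+\varepsilon e^{-x/\varepsilon},
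\end{equation}
$G=G_{\alpha,1}$ and $p=\infty$, the left side of \eqref{F} is strictly greater
than the right side.
\end{theorem}

For $n=1$ one can go beyond Theorem~\ref{thG}.

\begin{theorem}\label{th1}
Suppose that $G_{\alpha,\delta}$ is generated by a function $g\in L_1$. Then
\eqref{F} holds with $n=1$, $p=1,\infty$ and all $\beta\in\R$ in each of the
following cases.\\
{\bf 1.} $\alpha\le1$, $r\ge\alpha+1$, $\lambda(x)=(1-h(x))/x\in C^1(0,\infty)$,
and both $\lambda$ and $-\lambda'$ are convex.\\
{\bf 2.} $h(x)=e^{-x}$, $\alpha=1$ and $r\ge1$.\\
{\bf 3.} For some $m\ge0$ the function $(1-h(x))x^{-m}$ is nonnegative and
nonincreasing, and $r\ge\alpha m+3$.
\end{theorem}

\subsection{The operators $G_{\alpha,\delta,\gamma}$}

These have the multipliers $\nu_k=(1+\gamma k^\alpha\delta)h(k^\alpha\delta)$.

\begin{theorem}\label{thB}
Let $h(x)=e^{-x}$, $0\le\gamma\le1$, $0<\alpha\le1$, $\delta>0$ and
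$r\ge2\alpha+1$. Then \eqref{F} holds for $G_{\alpha,\delta,\gamma}$ with
$p=1,\infty$, all $\beta\in\R$ and all $n\in\N$.
\end{theorem}

\subsection{Examples}

In these examples $\beta\in\R$ and $\delta>0$ are arbitrary.

\begin{example}
Let $h(x)=e^{-x}$. For the generalized Abel--Poisson means with $\alpha\le1$,
formula \eqref{F} holds for all $n$ and $r\ge\alpha+1$. For the Poisson integral
($\alpha=1$) and $n=1$ it holds for all $r\ge1$. For $\alpha>1$ and $n=1$ it holds
for $r\ge\alpha+3$. For the biharmonic Poisson operator ($\alpha=1$,
$\gamma=(1-e^{-2\delta})/(2\delta)$) it holds for all $n$ and $r\ge3$.

The case $\alpha=n=1$, $\beta=r\in\N$ for the Poisson integral is due to Timan
\cite{Tim}. For integer $\beta$ and further history see \cite{Z}. For
non-integer $\beta$ the earlier results known to us are asymptotic equalities as
$\delta\to0$; see, for instance, \cite{KK}.
\end{example}

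\begin{example}
For $h(x)=(1+x)^{-\mu}$, $\mu>0$, $\alpha\le1$, formula \eqref{F} holds for all
$n$ and $r\ge\alpha+1$. For the Riesz means, $h(x)=(1-x)_+^\mu$, it holds with
$n=1$ if $\mu\ge3$, $\alpha\le1$, $r\ge\alpha+1$. It also holds with $n=1$ if
$\mu\ge1$, $\alpha>0$, $r\ge\alpha+3$, which includes the Fej\'er means. The
hypotheses of Theorem~\ref{th1} follow from
$\lambda(x)=\mu\int_0^1(1-ux)_+^{\mu-1}du$.
\end{example}

\begin{remark}
Theorem~\ref{thS} gives sharpness over the whole class of completely monotone
$h$. A particular $h$ may admit smaller $r$, as case 2 of Theorem~\ref{th1}
shows. We do not determine the least $r$ for each $h$, and the bounds in case 3
of Theorem~\ref{th1} and in Theorem~\ref{thB} are not claimed to be sharp.
\end{remark}

\section{Auxiliary statements}\label{sAux}
\subsection{The argument of an integral}

We use Chebyshev's integral inequality in the following form: multiplying a
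positive measure by a positive increasing function does not decrease the mean
value of an increasing function. The first lemma is a variant of this fact.

\begin{lemma}\label{le1}
Let $\Im H>0$ and let $\arg H$ be nonincreasing on $(0,\infty)$. Let $u_1,u_2>0$,
with $u_jH$ integrable and $u_2/u_1$ nondecreasing. Then
$\arg\int_0^\infty u_2H\le\arg\int_0^\infty u_1H$.
\end{lemma}

\begin{proof}
Both arguments lie in $(0,\pi)$, and the imaginary part of
$\int u_1H\cdot\overline{\int u_2H}$ equals
\[
\iint_{s<s'}\big(u_1(s)u_2(s')-u_1(s')u_2(s)\big)
\Im\big(H(s)\overline{H(s')}\big)\,ds\,ds'\ge0.\qedhere
\]
\end{proof}

For $0<\theta<\pi/2$ and real $t\ne0$ put
\[
H(s)=\frac1{(s-it)\sinh(s-i\theta)},\qquad J(u)=\int_0^\infty u(s)H(s)\,ds .
\]
From
\begin{equation}\label{sinh}
\frac1{\sinh(s-i\theta)}=
\frac{\sinh s\cos\theta+i\cosh s\sin\theta}{\sinh^2s+\sin^2\theta}
\end{equation}
we get
\begin{equation}\label{arg}
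\arg H(s)=\arctan(\tan\theta\coth s)+\arctan(t/s),\qquad s>0 .
\end{equation}
So Lemma~\ref{le1} applies when $t>0$. In particular
$\omega(\rho):=\arg J(s^\rho)$ is then nonincreasing in $\rho\ge0$.

\begin{lemma}\label{le2}
If $t>0$ and $\rho\ge0$, then $\omega(\rho)-\omega(\rho+3)\le\pi/2$.
\end{lemma}

\begin{proof}
We have $e^{-i\theta}/\sinh(s-i\theta)=e^{-s}(1+P+iQ)$, where
\[
P=\frac{\tanh s}{\tanh^2s\cos^2\theta+\sin^2\theta},\qquad
Q=\frac{\sin2\theta}{\cosh2s-\cos2\theta}.
\]
Here $P\ge\tanh s$, the function $(1+P)/s$ decreases, and
$0<Q\le1/\sinh2s\le1/(2s)$. Write $e^{-i\theta}J(s^\rho)=U_\rho+iV_\rho$. Then
\[
U_\rho=\int_0^\infty\frac{s(1+P)-tQ}{s^2+t^2}\,s^\rho e^{-s}ds,\qquad
V_\rho=\int_0^\infty\frac{t(1+P)+sQ}{s^2+t^2}\,s^\rho e^{-s}ds>0 .
\]

{\bf A lower bound.} We claim that for $\sigma>1$
\begin{equation}\label{low}
\omega(\sigma)\ge\theta+\arctan\frac tM
\quad\text{whenever}\quad M\ge\sigma+\min\Big\{2,\frac t{\sigma-1}\Big\}.
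\end{equation}
Let $\langle\cdot\rangle$ denote the mean with weight
$s^{\sigma+1}e^{-s}/(s^2+t^2)$. Dropping the terms with $Q$ and using the
monotonicity of $(1+P)/s$, we get $tU_\sigma/V_\sigma\le\langle s\rangle$.
Integration by parts gives
$\langle s\rangle=\sigma+\langle2t^2/(s^2+t^2)\rangle$. The last mean is at most
$\min\{2,t\langle1/s\rangle\}$. Since $s^2/(s^2+t^2)$ increases,
$\langle1/s\rangle$ does not exceed the mean of $1/s$ with weight
$s^{\sigma-1}e^{-s}$, which is $1/(\sigma-1)$. This proves \eqref{low}.

In the other direction,
\begin{equation}\label{up}
\omega(\rho)\le\frac\pi2+\theta+\arctan\frac tM
\end{equation}
holds if $U_\rho+tV_\rho/M\ge0$. For this it is enough that
\begin{equation}\label{suf}
\int_0^\infty\frac{s^\rho e^{-s}}{s^2+t^2}
\Big[\Big(s+\frac{t^2}M\Big)(1+\tanh s)-\frac t{2s}\Big]ds\ge0 .
\end{equation}

{\bf The case $\rho\ge3$.} By \eqref{low} it suffices to prove \eqref{suf} with
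$M=\rho+5$. Drop $\tanh s$. The remaining bracket increases in $s$. Its mean with
weight $s^\rho e^{-s}/(s^2+t^2)$ is therefore at least its mean with weight
$s^{\rho-2}e^{-s}$, which is
\[
\rho-1+\frac{t^2}{\rho+5}-\frac t{2(\rho-2)}
\ge2t\sqrt{\frac{\rho-1}{\rho+5}}-\frac t2>0 .
\]

{\bf The case $1\le\rho\le3$.} We show that $\omega(1)-\omega(6)\le\pi/2$. By
\eqref{low} it suffices to prove \eqref{suf} with $\rho=1$, $M=8$. The integrals
of $s^j/\cosh s$ over $(0,\infty)$ for $j=0,1,2$ are $\pi/2$, $1.83\ldots$ (twice
Catalan's constant) and $\pi^3/8$. The Cauchy--Schwarz inequality gives
\[
\int_0^\infty\frac{s^2\,ds}{(s^2+t^2)\cosh s}\ge
\frac{1.8^2}{\frac\pi2(t^2+\frac{\pi^2}4)}\ge\frac2{t^2+5/2},\qquad
\int_0^\infty\frac{se^{-s}ds}{s^2+t^2}\ge\frac1{t^2+6}.
\]
Integration by parts and Jensen's inequality give
\[
\int_0^\infty\frac{te^{-s}ds}{s^2+t^2}=\int_0^\infty e^{-s}\arctan\frac st\,ds
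\le\arctan\frac1t .
\]
As $e^{-s}(1+\tanh s)=1/\cosh s$, it remains to check that
\[
\frac4{t^2+5/2}+\frac{t^2}{4(t^2+6)}\ge\arctan\frac1t .
\]
For $t\le1$ the first term is at least
$\frac85-\frac{16}{25}t\ge\frac\pi2-\frac\pi4t\ge\arctan\frac1t$. For
$1\le t\le3$ it is at least $1/t$. For $t\ge3$ the left side is at least
$3/t^2+3/20>1/t$.

{\bf The case $0\le\rho\le1$.} We show that $\omega(0)-\omega(4)\le\pi/2$. By
\eqref{low} it suffices to prove \eqref{up} with $\rho=0$, $M=4+t/3$. Put
\[
J(1)=-X+iY,\qquad\tau=\frac t{4+t/3},\qquad R=\tan\theta+\frac\tau{\cos^2\theta}.
\]
Note that $Y>0$. If $\theta+\arctan\tau\ge\pi/2$, then \eqref{up} is trivial.
Otherwise $\tan(\theta+\arctan\tau)\ge R$. So it is enough to prove that
$Y\ge X/R$ for all $t>0$ and $0<\theta<\pi/2$.

Since $H(-s)=\overline{H(s)}$, we have $-2X=\int_\R H$. Move the line of
integration down to $\Im s=\theta-(N+\frac12)\pi$, where the integral is
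$O(1/N)$. The residues at $s=i(\theta-k\pi)$, $k\ge1$, give
\[
X=\sum_{k=0}^\infty\frac{(-1)^k}{x+k},\qquad x=1+\frac{t-\theta}\pi>\frac12 .
\]
Using $1+v\ge2\sqrt v$, we obtain
\begin{equation}\label{X}
0<X=\frac1{x(x+1)}+\int_0^1\frac{v^{x+1}dv}{1+v}
\le\frac1{x(x+1)}+\frac1{2x+3}\le\frac5{8x-1}.
\end{equation}
The last inequality is equivalent to $2x(x-1)^2+(6x^2-8x+3)\ge0$, and the
quadratic here has no real roots.

Let $D=\partial_t+\partial_\theta$. Then $DH=-i\partial_sH$, so
$D(J(1))=iH(0)=-i/(t\sin\theta)$. Thus $DX=0$ and $DY=-1/(t\sin\theta)$. Also
\[
DR=\frac{1+\tau'+2\tau\tan\theta}{\cos^2\theta},\qquad
R^2\ge\frac{4\tau\tan\theta}{\cos^2\theta},\qquad
\frac{t(1+\tau')}\tau\le5+\frac t3 .
\]
Consequently
\begin{equation}\label{D}
t\sin\theta\cdot D\Big(Y-\frac XR\Big)\le
-1+\frac X4\Big[\Big(5+\frac t3\Big)\cos\theta+2t\sin\theta\Big].
\end{equation}
Now $\frac13\cos\theta+2\sin\theta\le\frac{\sqrt{37}}3<\frac{32}{5\pi}$. With
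$v=\theta/\pi$ we have $\cos\theta\le1-4v^2$, so
$5\cos\theta+\frac{32}5v\le5-20v^2+\frac{32}5v\le5.512<\frac{28}5$. The bracket
in \eqref{D} is therefore less than
\[
\frac{28}5+\frac{32}{5\pi}(t-\theta)=\frac45(8x-1).
\]
By \eqref{X}, $D(Y-X/R)<0$. So $Y-X/R$ decreases along the segment
$(t+u,\theta+u)$, $0\le u<\pi/2-\theta$. Along it $X$ is constant and $Y>0$, and
$R\to\infty$ at its end. Hence $Y-X/R\ge0$ at $u=0$.
\end{proof}

\begin{lemma}\label{le3}
If $w>0$ satisfies \eqref{w}, $0<\theta<\pi/2$ and $t\ne0$, then
\[
\Re\Big(J(w)\,\overline{\int_0^\infty\frac{w(s)\,ds}{\sinh(s-i\theta)}}\Big)\ge0 .
\]
\end{lemma}

\begin{proof}
The integral equals $J(sw)-itJ(w)$, so the left side is
$\Re\big(J(w)\overline{J(sw)}\big)$. If $t>0$, Lemma~\ref{le1} gives
\[
\omega(\rho+3)\le\arg J(sw)\le\arg J(w)\le\omega(\rho),
\]
and we apply Lemma~\ref{le2}. If $t<0$, the two terms in \eqref{arg} are monotone
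in opposite directions, and each ranges in an open interval of length at most
$\pi/2$. So $\Re\big(H(s)\overline{H(s')}\big)>0$ for all $s,s'>0$. Integrate
this against $s'w(s)w(s')$.
\end{proof}

\subsection{Completely monotone functions}

By Bernstein's theorem, completely monotone functions are the Laplace transforms
of nonnegative measures on $[0,\infty)$. Their class is closed under products and
under the substitution $x\mapsto\delta x^\alpha$, $0<\alpha\le1$.

\begin{lemma}\label{le4}
Let $0\le\kappa\le2$ and $r\ge\kappa+1$. Suppose that $B>0$ and that
$x^{-\kappa}B(x)$ and $x^{-\kappa}B'(x)$ are completely monotone. Then
$a(x)=x^{-r}B(x)$ is the Laplace transform of a function $w>0$ satisfying
\eqref{w} with $\rho=r-\kappa-1$.
\end{lemma}

\begin{proof}
If $x^{-\kappa}B$ is the transform of $\mu\ge0$, then $a$ is the transform of
\[
w(s)=\frac1{\Gamma(\rho+1)}\int_{[0,s]}(s-u)^\rho\,d\mu(u).
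\]
Clearly $s^{-\rho}w$ is nondecreasing and right-continuous. The measure
$(r-1)w\,ds-s\,dw$ has the transform $(r-1)a+(xa)'=x^{-\rho}\cdot x^{-\kappa}B'$,
which is completely monotone. So this measure is nonnegative, that is,
$s^{1-r}w$ is nonincreasing. Since $r-1\le\rho+2$, we get \eqref{w}. Finally,
\eqref{w} and $w\not\equiv0$ imply $w>0$.
\end{proof}

\section{Proofs of the theorems}\label{sPf}
\subsection{Proof of Theorem \ref{thK}}

As in Nagy's method, we write $K-T^*$ as a sine times a nonnegative factor. For
integer $\beta$ the zeros of the sine do not depend on the kernel, so one may
superpose exponentials linearly; this is done, for example, in \cite{ZS,CL}. For
other $\beta$ the zeros move with $w$, and Lemma~\ref{le3} takes the place of
superposition.

By \eqref{w}, $w(s)\le w(1)(1+s^{\rho+2})$. Hence $a_k=O(1/k)$ and $K\in L_2$.
The substitutions $(\beta,\theta)\mapsto(\beta+2,\theta+\pi)$ and
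$(\beta,\theta)\mapsto(-\beta,\pi-\theta)$ preserve $\E_n(K)$, $\Psi$ and
equation \eqref{root}. Moreover \eqref{max} survives limits in $\beta$. We may
thus assume that $-1<\beta<0$. Put $\eta=(\beta+1)\pi/2\in(0,\pi/2)$.

The function $w_n(s)=w(s/n)/n$ also satisfies \eqref{w}. For $0<\theta<\pi$ and
$x\ge0$ set
\begin{equation}\label{A}
A_\theta(x)=\int_0^\infty\frac{e^{-xs}w_n(s)\,ds}{2\sinh(s-i\theta)};
\qquad\text{then}\quad A_\theta(0)=\sum_{k=0}^\infty a_{(2k+1)n}e^{i(2k+1)\theta}.
\end{equation}
By \eqref{sinh}, $\Im A_\theta(0)>0$ and $\Re A_\theta(0)$ has the sign of
$\cos\theta$. So \eqref{root} means that $\arg A_\theta(0)=\eta$, and this forces
$\theta<\pi/2$. Since $w_n$ is nondecreasing, Lemma~\ref{le1} gives, for
$\theta<\pi/2$,
\[
\arg A_\theta(0)\le\arg\int_0^\infty\frac{ds}{\sinh(s-i\theta)}
=\arg\Big(\ln\cot\frac\theta2+\frac{i\pi}2\Big).
\]
The right side tends to $0$ as $\theta\to0$, while $\arg A_{\pi/2}(0)=\pi/2$. So
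a root exists. Fix any root $\theta$.

Put $q(x)=e^{-i\eta}A_\theta(x)$ and $q(-x)=\overline{q(x)}$ for $x\ge0$. As
$q(0)>0$, the function $q$ is continuous on $\R$. It is $O(1/|x|)$ at infinity
and so lies in $L_2(\R)$. For $t\ne0$, Fubini's theorem, dominated convergence
and Lemma~\ref{le3} give
\[
\lim_{N\to\infty}\int_{-N}^Nq(x)e^{ixt}dx=\Re\big(e^{-i\eta}J(w_n)\big)\ge0 .
\]
Thus the Fourier transform of $q$ is nonnegative. The convolutions of $q$ with
Gaussian kernels have nonnegative integrable transforms and converge to $q$
pointwise. Hence $q$ is positive definite. By Herglotz's theorem,
$q(k/n)=\int e^{-ikt}d\mu(t)$, $k\in\Z$, for a finite measure $\mu\ge0$ on the
circle.

For $k\ge n$ we have
\begin{align*}
\int e^{-ikt}\,2\sin(\theta-nt)\,d\mu(t)
&=i\big(e^{-i\theta}q(k/n-1)-e^{i\theta}q(k/n+1)\big)\\
&=ie^{-i\eta}\int_0^\infty e^{-ks/n}w_n(s)\,ds=e^{-i\beta\pi/2}a_k .
\end{align*}
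This is the $k$th Fourier coefficient of $K$. By conjugation the coefficients
also agree for $k\le-n$. Therefore, for some $T^*\in\T_n$,
\[
(K(t)-T^*(t))\,dt=4\pi\sin(\theta-nt)\,d\mu(t).
\]
This yields \eqref{sign}, and so $\E_n(K)=\Psi(\theta)=\max\Psi$. \qed

\subsection{Proofs of Theorems \ref{thG} and \ref{thB}}

In both cases $a_k=k^{-r}B(k)$ with $B>0$. By Theorem~\ref{thK} it suffices to
check the hypotheses of Lemma~\ref{le4}. Write $y=\delta x^\alpha$.

In Theorem~\ref{thG} take $B(x)=1-h(y)$ and $\kappa=\alpha$. The function
\[
\frac{1-h(y)}y=\frac{1-h(+0)}y-\int_0^1h'(uy)\,du
\]
is completely monotone in $y$, so $x^{-\alpha}B$ is completely monotone in $x$.
So are $B'=-\frac d{dx}h(\delta x^\alpha)$ and $x^{-\alpha}B'$.

In Theorem~\ref{thB} take $B(x)=1-(1+\gamma y)e^{-y}$ and $\kappa=2\alpha$. Both
\begin{align*}
y^{-2}B(x)&=\int_0^1se^{-ys}ds+(1-\gamma)\int_1^\infty e^{-ys}ds,\\
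x^{-2\alpha}B'(x)&=\alpha\delta\big((1-\gamma)x^{-\alpha-1}+\gamma\delta x^{-1}\big)e^{-y}
\end{align*}
are completely monotone in $x$. \qed

\subsection{Proof of Theorem \ref{thS}}

Suppose the assertion is false. Then \eqref{max} holds for all $\beta$ and all
$h$ of the form \eqref{h}, with $a_k=(1-h(k^\alpha))k^{-r}$. Fix such an $h$. The
function $x^{-\alpha}(1-h(x^\alpha))$ is completely monotone and $r>\alpha$, so
$a_k=\int_0^\infty e^{-ks}w(s)\,ds$ for some $w\ge0$. Hence \eqref{A} is
available, and
\[
K(t)=2\Re\Big(e^{-i\beta\pi/2}\int_0^\infty\frac{w(s)\,ds}{e^{s-it}-1}\Big)
\]
is real analytic on $(0,2\pi)$. As $K\notin\T_n$, we have $K\ne T^*$ a.e.

It follows that \eqref{sign} determines $\theta$ modulo $2\pi$. So $\Psi$ has a
unique maximum point $\theta(\beta)\in\R/2\pi\Z$. By uniqueness,
$\theta(\beta)$ is continuous and $\theta(\beta+2)=\theta(\beta)+\pi$. Hence it
takes every value on the circle. If $\theta=\theta(\beta)\in(0,\pi)$, then
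\[
0=\Psi'(\theta)=\frac4\pi\Re\big(e^{-i\beta\pi/2}A_\theta(0)\big).
\]
Thus $\arg A_\theta(0)$ determines $\beta$ modulo $2$, and therefore $\theta$
modulo $\pi$. So the continuous function $\arg A_\theta(0)$ is injective on
$(0,\pi)$. It is less than $\pi/2$ exactly when $\theta<\pi/2$, so it increases.

Let $\varepsilon\to0$. The decreasing sequences $a_k/\varepsilon$ converge
termwise to $ck^{\alpha-r}+k^{-r}$ and do not exceed this limit. Abel summation
allows us to pass to the limit in the series \eqref{A}. Put
$L_\kappa(\theta)=\sum_{k\ge0}(2k+1)^{-\kappa}e^{i(2k+1)\theta}$; its imaginary
part is positive by \eqref{A} and \eqref{sinh}. After renaming $cn^\alpha$ as
$c$, we find that $\arg(cL_{r-\alpha}+L_r)$ is nondecreasing on $(0,\pi)$ for
every $c>0$.

As $\theta\to+0$ one has (see \cite[Ch.~II, V]{Zyg})
\[
L_\kappa(\theta)\sim\tfrac12\Gamma(1-\kappa)e^{i\pi(1-\kappa)/2}\theta^{\kappa-1}
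\quad(0<\kappa<1),\qquad L_1(\theta)\sim\tfrac12\ln\tfrac1\theta,
\]
and $L_\kappa(\theta)\to L_\kappa(0)>0$ for $\kappa>1$. The term $cL_{r-\alpha}$
dominates near $0$. By monotonicity,
\[
\arg\big(cL_{r-\alpha}(\theta)+L_r(\theta)\big)\ge\frac\pi2(1-r+\alpha),
\qquad 0<\theta<\pi,\quad c>0 .
\]
Letting $c\to0$ and then $\theta\to0$, we get $\max\{1-r,0\}\ge1-r+\alpha$. This
contradicts $\alpha>0$ and $r<\alpha+1$. \qed

\subsection{Proof of Theorem \ref{th1}}

The Abel means of $K$ converge in $L_1$. So it suffices to prove \eqref{sign}
with $a_k$ replaced by $a_ku^k$, $0<u<1$. After this replacement
$F(z)=\sum a_kz^k$ is analytic in the closed unit disc, and
$K(t)=2\Re(e^{-i\beta\pi/2}F(e^{it}))$. In each case below $F$ is univalent
there. Choose $\theta$ with $K(\theta)=K(\theta+\pi)$, put $\zeta=e^{i\theta}$,
and let $\ell$ be the line through $F(\zeta)$ and $F(-\zeta)$.

It is enough to show that $F$ maps the two half-circles with ends $\pm\zeta$ to
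opposite sides of $\ell$. Then \eqref{sign} holds with $T^*=K(\theta)$ and one of
$\theta$, $\theta+\pi$. We write $F[z,\xi]=(F(z)-F(\xi))/(z-\xi)$; this is the
mean of $F'$ over the segment $[\xi,z]$.

{\bf Case 1.} By \cite[\S\,4]{Z}, under these hypotheses
$f(x)=\lambda(\delta x^\alpha)x^{\alpha+1-r}$ decreases to zero, and $f$ and
$-f'$ are convex. So $b_k=ka_k=\delta f(k)u^k$ and $b_k-b_{k+1}$ are convex null
sequences, and $b_1>0$. The classical positivity of cosine and sine series with
convex coefficients \cite[Ch.~V]{Zyg} gives, for $|z|\le1$ and $\Im z\ge0$,
\[
\Re F'(z)\ge b_1/2,\qquad\Im F'(z)\ge0,\qquad\Im\big((1-z)F'(z)\big)\le0 .
\]
So $F$ is univalent, and $0\le\arg F'(z)\le(\pi-t)/2$ for $z=e^{it}$, $0<t<\pi$.
For such $z$ and $-1<\xi\le0$ we also have $0\le\arg F[z,\xi]<\pi/2$ and
$0\le\arg\frac z{z-\xi}<t/2$. Hence
\[
\Re\frac{zF'(z)}{F(z)-F(\xi)}
=\Re\Big(\frac z{z-\xi}\cdot\frac{F'(z)}{F[z,\xi]}\Big)>0 .
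\]
This is evident at $z=\pm1$ and extends to the whole circle by symmetry. Thus the
curve $F(e^{it})$ is strictly starlike about every point of $(F(-1),0]$. It
remains to show that $\ell$ passes through such a point.

If $\zeta=\pm1$, take the point $0$. Otherwise we may assume $\Im\zeta>0$, so
that $\Im F(\zeta)>0>\Im F(-\zeta)$. The segment $[F(\zeta),F(-\zeta)]$ meets the
real axis at
\[
x_0=\frac{\Im\big(F(\zeta)\overline{F(-\zeta)}\big)}{\Im F(\zeta)-\Im F(-\zeta)}
=-\frac{\Im\big(F[\zeta,0]\,F[-\bar\zeta,0]\big)}{\Im F(\zeta)-\Im F(-\zeta)}\le0,
\]
because both divided differences lie in the first quadrant. Also $x_0>F(-1)$,
since $\frac d{dt}\Re F(e^{it})=-\Im(zF'(z))<0$ on $(0,\pi)$.

{\bf Case 2.} Here $F(z/u)$ is the Hadamard product of
$F_1(z)=\ln\frac{1-e^{-\delta}z}{1-z}$ and $\sum k^{1-r}z^k$. The first function
is convex univalent in the disc, because
\[
\Re\Big(1+\frac{zF_1''}{F_1'}\Big)
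=\Re\Big(1+\frac z{1-z}+\frac{e^{-\delta}z}{1-e^{-\delta}z}\Big)>0 .
\]
The second is convex univalent for $r\ge1$ by a theorem of Lewis \cite{Lew}. By
the theorem of Ruscheweyh and Sheil-Small \cite{RS}, a Hadamard product of convex
univalent functions is convex univalent. So $F(e^{it})$ is a strictly convex
curve, and the claim follows.

{\bf Case 3.} Now $k^3a_k$ is nonnegative and nonincreasing, with $a_1>0$. Hence
$|F'-a_1|\le(\pi^2/6-1)a_1<a_1/\sqrt2$, and all divided differences of $F$ have
arguments in $(-\pi/4,\pi/4)$. In the identity
\[
\frac{F(z)-F(\zeta)}{F(z)-F(-\zeta)}
=\frac{z-\zeta}{z+\zeta}\cdot\frac{F[z,\zeta]}{F[z,-\zeta]},\qquad|z|=1,\ z\ne\pm\zeta,
\]
the last factor has positive real part. The first factor is purely imaginary,
with opposite signs on the two half-circles. So the imaginary part of the left
side has opposite signs on them, which is the claim. \qed

\end{document}
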